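\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\newcommand{\vG}{\mathcal G}
\newcommand{\vH}{\mathcal H}
\newcommand{\vJ}{\mathcal J}
\newcommand{\vL}{\mathcal L}
\newcommand{\vO}{\mathcal O}
\newcommand{\vP}{\mathcal P}
\newcommand{\vS}{\mathcal S}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

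\title{Inverse scattering for Riemannian Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete Riemannian manifold is determined up to isometry by the reflection of high energy waves at one of its ends, provided this end opens faster than a cone. The metric on the end is not assumed to be known, nor to be asymptotic to any model. The end may grow polynomially, subexponentially or exponentially, and nothing is assumed about the rest of the manifold. The main hypothesis is a lower bound $\alpha/r$, $\alpha>1$, on the second fundamental form of the angular submanifolds. It is supplemented by a short-range and angular regularity condition. The proof rests on a high frequency substitute for Helgason's support theorem, which in its exact form is false on such ends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

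This paper concerns the inverse problem for the scattering theory of Ito and Skibsted \cite{IS1}. They constructed wave operators, and hence a scattering operator, for the Laplacian on a manifold with convex ends, without comparing the metric with a model at infinity. We ask whether this operator determines the manifold. We show that it does for a large class of ends opening faster than a cone, in every dimension $d\ge2$. In fact the reflection at a single end, on any half-line of energies, is enough.

Earlier uniqueness theorems of this type fall into two groups. In the first group one end is known in advance. Isozaki and Lassas \cite{IL}, extending work with Kurylev (see \cite{IK}), allow a wide range of asymptotically warped product ends. They show that two such manifolds are isometric if they have a pair of \emph{isometric} growing ends whose reflection coefficients agree at all energies. In the second group the end is unknown, but the manifold has a smooth compactification of hyperbolic type. S\'a Barreto \cite{SB1} proved that the scattering matrix at all energies determines an asymptotically hyperbolic manifold; see \cite{GS} for the complex hyperbolic case and \cite{HS} for partial data. We need neither a known end nor a compactification. We know of no earlier uniqueness theorem for a general unknown end which opens like $r^a$, $a>1$, or like $\exp(r^\mu)$, $\mu<1$, or whose rescaled angular metric has no limit.

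Let $(M,g)$ be a smooth, connected and complete Riemannian manifold of dimension $d\ge2$. We fix a closed manifold $S$ of dimension $d-1$, not necessarily connected. We equip $S$ with an auxiliary metric, which defines a measure $\d\theta$, a Laplacian $\Delta_S$ and the norms of $C^n(S)$ and $H^m(S)$.

\begin{cond}[End]\label{c:end}
An open subset $E\subseteq M$ is identified with $(r_0,\infty)\times S$, $r_0\ge1$, in such a way that $g=\d r\otimes\d r+h_r$ on $E$, where the $h_r$ are metrics on $S$.
\end{cond}

Setting $r=r_0$ on $M\setminus E$ makes $r$ a $1$-Lipschitz function on $M$. The set $M\setminus E$ need not be compact, and we impose no condition on it.

\begin{cond}[Convexity]\label{c:conv}
There exists $\alpha>1$ such that on $E$
\begin{equation}\label{eq:conv}
\nabla^2r=\tfrac12\partial_rh_r\ge\frac{\alpha}{r}\,h_r .
\end{equation}
\end{cond}

This is the convexity condition of \cite{IS1}, with $\alpha$ in place of their $(1+\delta)/2$. A cone has $\alpha=1$.

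Write the Riemannian measure on $E$ as $J\,\d r\,\d\theta$. For a real constant $\Sigma$ we consider the self-adjoint operator
\[
H=-\Delta-\Sigma\quad\text{on }\vH=L^2(M).
\]
On $E$ we have
\begin{equation}\label{eq:H}
J^{1/2}HJ^{-1/2}=-\partial_r^2+L+q .
\end{equation}
Here $L=L(r)$ is the operator on $L^2(S)$ with quadratic form $\int_Sh_r^{-1}(\d v,\d\bar v)\,\d\theta$, and $q$ is the effective potential
\begin{equation}\label{eq:q}
q=\tfrac14(\Delta r)^2+\tfrac12\partial_r\Delta r-J^{-1/2}LJ^{1/2}-\Sigma .
\end{equation}

\begin{cond}[Short-range bounds]\label{c:sr}
There exist $\Sigma\in\R$ and $\epsilon\in(0,1)$ such that for all $n\in\N$ and $r>r_0$
\[
\sum_{j=0}^2\|\partial_r^jh_r^{-1}\|_{C^n(S)}\le C_nr^{-2-2\epsilon},\qquad
\|q(r,\cdot)\|_{C^n(S)}\le C_nr^{-1-\epsilon}.
\]
\end{cond}

These are upper bounds only, and they prescribe no asymptotic form of $h_r$. Note that $h_r^{-1}=O(r^{-2\alpha})$ already follows from \eqref{eq:conv}.

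The comparison dynamics is free radial motion. Let $\vG=L^2(\R\times S,\d r\,\d\theta)$, $p=-\i\partial_r$ and $\vG_\pm=\chi_{(0,\infty)}(\pm p)\vG$, where $\chi_I$ is the indicator function of $I$. Define $\vJ\colon\vG\to\vH$ by $\vJ G=\chi(r)J^{-1/2}G$. Here $0\le\chi\le1$ is smooth, vanishes for $r\le r_0+1$ and equals $1$ for $r\ge r_0+2$. Put $\vH_+=\chi_{(0,\infty)}(H)\vH$.

\begin{thm}\label{thm:direct}
Suppose Conditions \ref{c:end}--\ref{c:sr}. Then the wave operators
\begin{equation}\label{eq:wave}
\Omega_\pm=\slim_{t\to\pm\infty}\e^{\i tH}\vJ\e^{-\i tp^2}\colon\vG_\pm\to\vH
\end{equation}
exist, are isometric and satisfy $H\Omega_\pm=\Omega_\pm p^2$. The space $\Ran\Omega_++\Ran\Omega_-$ is dense in $\vH_+$.
\end{thm}

\begin{corollary}[Spectrum]\label{cor:ac}
The spectrum of $-\Delta$ is purely absolutely continuous on $(\Sigma,\infty)$, whatever the geometry of $M\setminus E$.
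\end{corollary}

We call $\vS=\Omega_+^*\Omega_-$ the \emph{reflection operator} of $E$. It commutes with $p^2$. Hence, after Fourier transformation in $r$, it is given by contractions $\vS(k)$ on $L^2(S)$:
\[
\widehat{\vS G}(k)=\vS(k)\widehat G(-k),\quad k>0 .
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M_j,g_j)$, $j=1,2$, satisfy Conditions \ref{c:end}--\ref{c:sr} with the same $S$ and $r_0$, and with angular metrics $h_{j,r}$ and constants $\Sigma_j$. Suppose that for some $k_0>0$
\begin{equation}\label{eq:hyp}
\vS_1(k)=\vS_2(k)\quad\text{for almost every }k>k_0 .
\end{equation}
Then $\Sigma_1=\Sigma_2$, $h_{1,r}=h_{2,r}$ for all $r>r_0$, and $(M_1,g_1)$ and $(M_2,g_2)$ are isometric.
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item As $t\to\infty$ we have $\e^{-\i tp^2/2}G=(\i t)^{-1/2}\e^{\i r^2/2t}\widehat G(r/t)+o(1)$ in $\vG$. Thus \eqref{eq:wave} uses the geodesic comparison dynamics of \cite{IS1}, written in terms of half-densities and in the Fourier representation. If the conditions of \cite{IS1} also hold and $M\setminus E$ is compact, then $\vS$ is their unitary scattering operator. When all ends are under control, Corollary \ref{cor:ac} is of a known type, see \cite{IS1,IS2,Ku}.

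\item Theorem \ref{thm:main} involves no assumption on trapped geodesics, conjugate points or topology. There may be infinitely many other ends, of any kind, and they are determined as well.

\item We do not cover the whole class of \cite{IS1}. Condition \ref{c:sr} allows exponential growth, which \cite{IS1} does not, but it requires more regularity. We include no potential. The range $\alpha\le1$, which contains the Euclidean end, is outside the reach of our method; see Subsection \ref{ss:border}.

\item The idea of combining unique continuation from infinity for radiation fields with Tataru's theorem \cite{Ta} and the boundary control method \cite{BK} is due to S\'a Barreto \cite{SB1}. His argument uses an exact support theorem, which fails on our ends. We replace it by Proposition \ref{prop:key}. It shows that a wave of frequency $\lambda$ with negligible radiation is, near infinity, smaller than $\e^{-C\lambda}$ for every $C$. This outweighs the exponential loss in the quantitative form of Tataru's theorem due to Laurent and L\'eautaud \cite{LL}. The Carleman estimate behind Proposition \ref{prop:key} is proved by Kato's method of monotone functionals \cite{Ka}, applied on hyperboloids. Weights of hyperboloidal type were used for unique continuation from infinity in \cite{ASS}.
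\end{enumerate}
\end{remarks}

\section{Geometric considerations}

\subsection{Examples}
Let $h_r=f(r)^2\tilde h_r$, where the metrics $\tilde h_r$ are uniformly positive and
\[
\|\partial_r^j\tilde h_r\|_{C^n(S)}\le C_nr^{-j}\quad\text{for }j\le2\text{ and }n\in\N .
\]
Then $J=f^{d-1}\tilde J$ and $\Delta r=(d-1)f'/f+\partial_r\ln\tilde J$, and the third term of \eqref{eq:q} is $O(f^{-2})$. For large $r_0$ our conditions hold in the following cases.
\begin{enumerate}[a)]
\item $f=r^a$ with $a>1$, provided $r\partial_r\tilde h_r\ge-2c\tilde h_r$ for some $c<a-1$. Here $\Sigma=0$. For instance $\tilde h_r$ may run through an arbitrary smooth loop of metrics, periodically in $\ln r$, with a long enough period.
\item $f=\exp(r^\mu)$ with $0<\mu<1/2$. Again $\Sigma=0$. This is the range of intermediate growth allowed in \cite{IS1}.
\item $f=\e^{cr}$ with $c>0$, provided $\partial_r\ln\tilde J=O(r^{-1-\epsilon})$ in every $C^n(S)$. Here $\Sigma=(d-1)^2c^2/4$. This includes asymptotically hyperbolic ends in normal form, but $\tilde h_r$ need not converge.
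\end{enumerate}
The rate of expansion may also depend on the direction, as for $h_r=r^{2a}h'+r^{2b}h''$, $a,b>1$, on $S=S'\times S''$.

\subsection{Borderline of the convexity condition}\label{ss:border}
This subsection is not used in the proofs. Let $h_r=r^{2a}h$ with $a\ge1$. A unit speed geodesic along which $r$ has its minimum $\rho$ at time $0$ satisfies
\[
\lim_{t\to\pm\infty}\bigl(r(t)-|t|\bigr)=c_a\rho,\qquad
c_a=1-\int_1^\infty\bigl((1-x^{-2a})^{-1/2}-1\bigr)\,\d x .
\]
We have $c_1=0$, and $0<c_a<1$ for $a>1$. Suppose both limits are known to be at most $R$. For $a=1$ this gives no bound on $\rho$, which is why we need $\alpha>1$; for the support theorem on conic ends see \cite{SB2}. For $a>1$ it gives $\rho\le R/c_a$. We shall need the sharp bound $\rho\le R$ for waves, and this does not follow from classical mechanics.

Nor is there an exact support theorem. The function $r^{1-a(d-1)}$ is harmonic on $E$, and it is square integrable if $a(d-1)>3$. Initial data equal to this function for $r>R$, with zero velocity, produce a wave which is static for $r>R+|t|$. It emits no radiation from this region, although it does not vanish there.

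\subsection{Classical mechanics}\label{ss:class}
Put $\mathsf h(r,\theta,\xi)=h_r^{-1}(\xi,\xi)$ for $(\theta,\xi)\in T^*S$. Outgoing unit speed geodesics, parametrized by $r$, are the trajectories of the $r$-dependent Hamiltonian $1-\sqrt{1-\mathsf h}$ on $T^*S$. On a fixed neighbourhood of the zero section we have $\mathsf h\le1/2$, and by Condition \ref{c:sr} the Hamilton vector field is $O(r^{-2-2\epsilon})$ with all derivatives in $(\theta,\xi)$. It vanishes at $\xi=0$. Using $1/r$ as the independent variable, we can therefore prescribe data at $r=\infty$ near the zero section. The solutions exist for all $r>r_0$ and depend smoothly on the data, uniformly in $r$.

Let $\psi\in C^\infty(S;\R)$ and let $\delta>0$ be small. Denote by $(\Theta,\Xi)(r,\theta)$ the trajectory with limit $(\theta,\delta\,\d\psi(\theta))$. Uniformly in $r$, the map $\Theta(r,\cdot)$ is $O(\delta)$-close to the identity in $C^1$, so it is a diffeomorphism of $S$. Up to a constant, the time at which this geodesic reaches radius $r$ is
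\begin{equation}\label{eq:time}
\mathsf t(r,\theta)=r+\delta\psi(\theta)-\int_r^\infty\Bigl(\bigl(1-\mathsf h(r',\Theta,\Xi)\bigr)^{-1/2}-1\Bigr)\,\d r' .
\end{equation}
Clearly $1\le\partial_r\mathsf t\le\sqrt2$. In local coordinates $\Theta=\theta+O(\delta)$ and $\Xi=\delta\,\d\psi(\theta)+O(\delta^2)$. Hence
\begin{equation}\label{eq:exp}
\partial_r\mathsf t(r,\theta)=1+\tfrac12\delta^2\,\mathsf h(r,\theta,\d\psi(\theta))+O(\delta^3).
\end{equation}
So the functions $\mathsf t$, for all $\psi$ and small $\delta$, determine the metric on $E$.

Given $a\in C^\infty(S)$, define $\varphi$ and $A$ on $E$ by
\[
\varphi(r,\Theta(r,\theta))=\mathsf t(r,\theta),\qquad
A(r,\Theta(r,\theta))=a(\theta)\bigl(\partial_r\mathsf t(r,\theta)/\mathsf j(r,\theta)\bigr)^{1/2},
\]
where $\mathsf j$ is the Jacobian of $\Theta(r,\cdot)$ with respect to $\d\theta$. The method of characteristics gives the eikonal and transport equations
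\begin{subequations}\label{eq:go}
\begin{gather}
\partial_r\varphi=\sqrt{1-h_r^{-1}(\d_\theta\varphi,\d_\theta\varphi)},\label{eq:eik}\\
2\partial_r\varphi\,\partial_rA+2h_r^{-1}(\d_\theta\varphi,\d_\theta A)+(\partial_r^2\varphi-L\varphi)A=0.\label{eq:tr}
\end{gather}
\end{subequations}
The functions $\varphi-r$ and $A$ are bounded in every $C^n(S)$, and they converge uniformly to $\delta\psi$ and $a$ as $r\to\infty$. By \eqref{eq:eik} and Condition \ref{c:sr}, the functions $\partial_r\varphi-1$, $\partial_r^2\varphi$ and $\partial_r^3\varphi$ are $O(r^{-2})$ in every $C^n(S)$. By \eqref{eq:tr} the same holds for $\partial_rA$ and $\partial_r^2A$. Therefore
\begin{equation}\label{eq:Aerr}
(-\partial_r^2+L+q)A=O(r^{-1-\epsilon}).
\end{equation}

\section{Reduction of the proofs of Theorems \ref{thm:direct} and \ref{thm:main}}

In this section we deduce both theorems from Propositions \ref{prop:uniq} and \ref{prop:loc}, which are verified in Section \ref{s:ver}.

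\subsection{Wave operators and radiation fields}
Let $T_x=\e^{-\i xp}$ be translation by $x$ on $\vG$, and let $\omega=\sqrt H$ on $\vH_+$.

\begin{lemma}\label{lem:cook}
The limits \eqref{eq:wave} exist, are isometric and satisfy $H\Omega_\pm=\Omega_\pm p^2$. For $G\in\vG_\pm$
\begin{equation}\label{eq:transl}
\lim_{x\to+\infty}\|\vJ T_xG-\e^{\mp\i x\omega}\Omega_\pm G\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $\widehat G\in C_{\rm c}^\infty(\{\pm k>0\}\times S)$. By \eqref{eq:H},
\[
H\vJ-\vJ p^2=J^{-1/2}\bigl(\chi(L+q)-2\chi'\partial_r-\chi''\bigr).
\]
Let $x\ge0$ and $\pm t\ge0$. By non-stationary phase there is $c>0$ such that $\e^{-\i tp^2}T_xG$ and its derivatives are $O((1+x+|t|)^{-\infty})$ in $L^2(\{r\le c(x+|t|)\})$. Hence
\[
\|(H\vJ-\vJ p^2)\e^{-\i tp^2}T_xG\|\le C(1+x+|t|)^{-1-\epsilon}.
\]
Cook's method gives the first assertions, and also $\|(\Omega_\pm-\vJ)T_xG\|\le C(1+x)^{-\epsilon}$. On $\vG_\pm$ we have $T_x=\e^{\mp\i x|p|}$, so that $\Omega_\pm T_x=\e^{\mp\i x\omega}\Omega_\pm$.
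\end{proof}

By a \emph{wave} we shall mean a smooth solution on $\R\times E$ of
\begin{equation}\label{eq:we}
\partial_r^2v-\partial_t^2v=(L+q)v
\end{equation}
with the following two properties. First, for all $j\ge0$,
\[
B_j(v):=\sup_{t\in\R}\|\partial_t^jv(t)\|_{L^2(E,\d r\,\d\theta)}<\infty .
\]
Secondly, there are $F_\pm\in\vG$ such that, as distributions on $\R^2\times S$,
\begin{equation}\label{eq:rad}
v(t\pm x,r+x,\theta)\to F_\pm(r\mp t,\theta)\quad\text{as }x\to+\infty .
\end{equation}
Following Friedlander \cite{Fr} we call $F_\pm=F_\pm(s,\theta)$ the \emph{radiation fields} of $v$. If $v$ is a wave, then so is $\partial_tv$, with radiation fields $\mp\partial_sF_\pm$. By weak lower semicontinuity all $\partial_s^jF_\pm$ lie in $\vG$, and for $R>r_0$
\begin{equation}\label{eq:lsc}
\|\partial_s^jF_\pm\|_{L^2(\{s>R\})}\le\sup_{t\ge0}\|\partial_t^jv(\pm t)\|_{L^2(\{r>R+t\})}.
\end{equation}

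\begin{lemma}\label{lem:rad}
Let $f\in\vH_+$ lie in the domain of every power of $H$. Then $J^{1/2}\e^{-\i t\omega}f$ is a wave with $F_\pm=\Omega_\pm^*f$, and $J^{1/2}\cos(t\omega)f$ is a wave with $F_+=F_-=\frac12(\Omega_+^*+\Omega_-^*)f$.
\end{lemma}

\begin{proof}
Only \eqref{eq:rad} needs proof. Let $G=G_++G_-$ with $G_\pm\in\vG_\pm$. By \eqref{eq:transl},
\[
\langle\vJ T_xG,\e^{-\i(t\pm x)\omega}f\rangle
=\langle\Omega_\pm G_\pm,\e^{-\i t\omega}f\rangle+\langle\e^{\pm2\i x\omega}\Omega_\mp G_\mp,\e^{-\i t\omega}f\rangle+o(1).
\]
The first term equals $\langle G,T_{\pm t}\Omega_\pm^*f\rangle$. The second tends to $0$ by the Riemann--Lebesgue lemma. Dominated convergence in $t$ gives \eqref{eq:rad}. The last assertion follows since $t\mapsto-t$ interchanges $F_+$ and $F_-$.
\end{proof}

\subsection{Reduction to uniqueness and localization}

\begin{proposition}[Uniqueness]\label{prop:uniq}
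Let $v$ be a wave with $F_+=F_-=0$ whose Fourier transform in $t$ is supported in a compact subset of $\R\setminus\{0\}$. Then $v=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:direct} and Corollary \ref{cor:ac}]
By Lemma \ref{lem:cook} only the density remains. The orthogonal complement of $\Ran\Omega_++\Ran\Omega_-$ in $\vH_+$ reduces $H$. Let $f$ belong to it and have compact spectral support in $(0,\infty)$. By Lemma \ref{lem:rad} and Proposition \ref{prop:uniq}, $\e^{-\i t\omega}f$ vanishes on $E$ for real $t$, and hence for complex $t$. Thus $\e^{-t\omega}f$ is a solution on $\R\times M$ of the elliptic equation $(\partial_t^2-H)u=0$ which vanishes on $\R\times E$. By unique continuation \cite[Theorem 17.2.6]{Ho}, $f=0$. The corollary follows because both ranges consist of absolutely continuous vectors.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:main}. Let $\Pi_j=\chi_{(k_0^2,\infty)}(H_j)$. For $G_\pm\in\chi_{(k_0,\infty)}(\pm p)\vG$, the number
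\[
\|\Omega_{j,+}G_++\Omega_{j,-}G_-\|^2=\|G_+\|^2+\|G_-\|^2+2\operatorname{Re}\langle G_+,\vS_jG_-\rangle
\]
is independent of $j$ by \eqref{eq:hyp}. By Theorem \ref{thm:direct} there is therefore a unique unitary $U\colon\Pi_1\vH_1\to\Pi_2\vH_2$ with
\begin{equation}\label{eq:U}
U\Omega_{1,\pm}G_\pm=\Omega_{2,\pm}G_\pm
\end{equation}
for all such $G_\pm$. We extend $U$ by zero to $\vH_1$. It intertwines the functions of $H_1$ with those of $H_2$, and
\begin{equation}\label{eq:U2}
\Omega_{2,\pm}^*U=\Omega_{1,\pm}^*\Pi_1 .
\end{equation}

The central fact is that $U$ does not move high frequency states outwards.

\begin{proposition}[Localization]\label{prop:loc}
Let $R_0>r_0$. Let $f_\lambda\in C_{\rm c}^\infty(M_1)$, $\lambda\ge1$, be supported in $\{r\le R_0\}$ and satisfy
\begin{equation}\label{eq:freq}
\|f_\lambda\|=O(1),\qquad\|(H_1-\lambda^2)f_\lambda\|=O(\lambda).
\end{equation}
Then for every compact $K\subset\{r>R_0\}\subset M_2$ there is $t_0>0$ such that
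\[
\lim_{\lambda\to\infty}\int_{-t_0}^{t_0}\|\cos(t\omega_2)Uf_\lambda\|_{L^2(K)}^2\,\d t=0 .
\]
\end{proposition}

\subsection{Wave packets and proof of Theorem \ref{thm:main}}
We first work on one manifold, with the notation of Subsection \ref{ss:class}. Let $r_*>r_0$, $\theta_*\in S$ and $s_*=\mathsf t(r_*,\theta_*)$. Take nonzero functions $\gamma\in C_{\rm c}^\infty(\R)$ and $a\in C^\infty(S)$ supported close to $s_*$ and $\theta_*$. For $t\ge0$ put
\[
z_\lambda(t)=J^{-1/2}\e^{\i\lambda(\varphi-t)}\gamma(\varphi-t)A,\qquad
G_\lambda=\e^{\i\lambda(r+\delta\psi)}\gamma(r+\delta\psi)\,a .
\]
Since $1\le\partial_r\mathsf t\le\sqrt2$, the function $z_\lambda(t)$ is supported in
\[
\{r_*-\varepsilon+t/\sqrt2\le r\le r_*+\varepsilon+t\}\subset E,
\]
where $\varepsilon>0$ is as small as we like if the supports of $\gamma$ and $a$ are small enough. The norm $\|z_\lambda(0)\|$ is positive and independent of $\lambda$. The function $G_\lambda^+=\chi_{(k_0,\infty)}(p)G_\lambda$ does not depend on the metric, and $\|G_\lambda-G_\lambda^+\|=O(\lambda^{-1})$.

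\begin{lemma}\label{lem:wkb}
We have $\|(H-\lambda^2)z_\lambda(0)\|=O(\lambda)$ and $\|z_\lambda(0)-\Omega_+G_\lambda^+\|=O(\lambda^{-1})$.
\end{lemma}

\begin{proof}
Write $z=z_\lambda$. All error terms below are in $\vH$ and uniform in $t\ge0$. By \eqref{eq:go} and \eqref{eq:Aerr},
\[
\|(\partial_t^2+H)z(t)\|\le C(1+t)^{-1-\epsilon}
\]
with $C$ independent of $\lambda$. Moreover $\i\partial_tz=\lambda z+O(1)$ and $\partial_t^2z=-\lambda^2z+O(\lambda)$. Hence $(H-\lambda^2)z=O(\lambda)$.

Let $P$ be the projection onto $\vH_+$. The spectral theorem gives $(1-P)z=O(\lambda^{-1})$ and $(\omega-\lambda)Pz=O(1)$. Thus
\[
Y(t):=\e^{\i t\omega}(\omega+\i\partial_t)Pz(t)=2\lambda\e^{\i t\omega}Pz(t)+O(1).
\]
The derivative $Y'=\i\e^{\i t\omega}P(\partial_t^2+H)z$ is integrable, uniformly in $\lambda$. We conclude that
\[
\e^{\i t\omega}Pz(t)=z(0)+O(\lambda^{-1}).
\]
For fixed $\lambda$ we have $\|z(t)-\vJ T_tG_\lambda\|\to0$ as $t\to\infty$. Now use \eqref{eq:transl}.
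\end{proof}

We also need the following result of Helin, Lassas, Oksanen and Saksala \cite[Theorem 2]{HLOS}, obtained by the boundary control method. For a nonempty open subset $X$ of a connected complete Riemannian manifold of dimension at least two, the \emph{source-to-solution map} sends $f\in C_{\rm c}^\infty((0,\infty)\times X)$ to $u|_{(0,\infty)\times X}$, where $(\partial_t^2-\Delta)u=f$ with zero Cauchy data. If a diffeomorphism $X_1\to X_2$ intertwines the source-to-solution maps of two such manifolds, then the manifolds are isometric.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1.} We show that $h_{1,r}=h_{2,r}$. By \eqref{eq:exp} it suffices to prove that $\mathsf t_1=\mathsf t_2$ for each $\psi$ and all small $\delta$. Suppose not. By symmetry we may assume that $s_*:=\mathsf t_1(r_*,\theta_*)>\mathsf t_2(r_*,\theta_*)$ at some point. Then $\mathsf t_2(r_{**},\theta_*)=s_*$ for some $r_{**}>r_*$. Let $R_0=(r_*+r_{**})/2$.

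Construct $z_{j,\lambda}$ on $M_j$, $j=1,2$, from the same $\gamma$ and $a$. If their supports are small, then $z_{1,\lambda}(0)$ is supported in $\{r\le R_0\}$. Also $z_{2,\lambda}(0)$ has a fixed support in the interior of a compact set $K\subset\{r>R_0\}$. By Lemma \ref{lem:wkb} and \eqref{eq:U},
\[
Uz_{1,\lambda}(0)=z_{2,\lambda}(0)+O(\lambda^{-1}).
\]
By finite speed of propagation, $\cos(t\sqrt{H_2})z_{2,\lambda}(0)$ is supported in $K$ for small $|t|$. So Proposition \ref{prop:loc} gives, for some $t_0>0$,
\[
\int_{-t_0}^{t_0}\|\cos(t\sqrt{H_2})z_{2,\lambda}(0)\|^2\,\d t\to0 .
\]
But the spectral measure of $z_{2,\lambda}(0)$ escapes to $+\infty$ by Lemma \ref{lem:wkb}, and $\int_{-t_0}^{t_0}\cos^2(tk)\,\d t\to t_0$ as $k\to\infty$. Hence the integral tends to the positive constant $t_0\|z_{2,\lambda}(0)\|^2$. This is a contradiction.

\smallskip
\noindent\textit{Step 2.} We may now identify the two ends with one Riemannian manifold $E$. Since $q_1,q_2\to0$, \eqref{eq:q} gives $\Sigma_1=\Sigma_2$.

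Let $f\in\Pi_1\vH_1$ have bounded spectral support. By Lemma \ref{lem:rad} and \eqref{eq:U2},
\[
J^{1/2}\bigl(\e^{-\i t\omega_1}f-\e^{-\i t\omega_2}Uf\bigr)\big|_E
\]
is a wave with vanishing radiation fields. By Proposition \ref{prop:uniq}, $Uf=f$ on $E$. By density this holds for all $f\in\Pi_1\vH_1$. Equivalently, $U^*u=\Pi_1u$ for all $u\in L^2(E)$. So for $u,u'\in C_{\rm c}^\infty(E)$ and Borel sets $I\subset(k_0^2,\infty)$,
\[
\langle u,\chi_I(H_2)u'\rangle=\langle U^*u,\chi_I(H_1)U^*u'\rangle=\langle u,\chi_I(H_1)u'\rangle .
\]

\smallskip
\noindent\textit{Step 3.} The operators $H_j$ are bounded below. By Step 2, the difference of the measures $\langle u,\chi_{(\cdot)}(H_j)u'\rangle$, $j=1,2$, therefore has compact support. Its moments $\langle u,H_1^nu'\rangle-\langle u,H_2^nu'\rangle$ all vanish, since $H_1=H_2$ on $E$. Hence the two measures are equal. By Duhamel's formula the source-to-solution maps on $X=E$ agree, and the manifolds are isometric.
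\end{proof}

\section{Verification of uniqueness and localization}\label{s:ver}

\subsection{An estimate near infinity}
We work on one end and fix $R>r_0$. For a wave $v$ put
\[
b_j(v)=\max_\pm\|\partial_s^jF_\pm\|_{L^2(\{s>R\})},
\]
and abbreviate $B_j=B_j(v)$ and $b_j=b_j(v)$. For $\sigma_0\ge0$ let
\[
D(\sigma_0)=\Bigl\{(t,r)\in\R^2;\ r-R>\sqrt{t^2+\sigma_0^2}\Bigr\}.
\]

\begin{proposition}\label{prop:key}
There are $m,n\in\N$ such that for every $\vartheta\in(0,1)$ one can find $\sigma_0>0$ with the following property. For every compact $K\subset D(\sigma_0)$ there is $C$ such that for all waves $v$, all integers $N\ge n$ and all $\beta\ge C$
\begin{equation}\label{eq:key}
\begin{split}
\|\partial_t^Nv\|_{L^2(K;H^{-m}(S))}\le{}&C\e^{-\beta/2}\sum_{j=0}^N\vartheta^{N-j}B_j\\
&+C\e^{C\beta}\Bigl(\vartheta^N(B_0+B_2)+\sum_{j=0}^{N+2}\vartheta^{N-j}b_j\Bigr).
\end{split}
\end{equation}
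\end{proposition}

The proof uses three lemmas. The first says that, in the absence of radiation, each time derivative gains decay at the cost of two angular derivatives.

\begin{lemma}\label{lem:decay}
For every $l\ge0$, all waves $v$ and all $(t,r)\in D(0)$,
\[
\|\partial_t^{l+1}v(t,r)\|_{H^{-2l-4}}+\|\partial_r\partial_t^lv(t,r)\|_{H^{-2l-4}}
\le C_l\Bigl(r^{-(l+1)\epsilon}(B_0+B_2)+\sum_{j=0}^{l+2}b_j\Bigr).
\]
\end{lemma}

\begin{proof}
By Condition \ref{c:sr}, the operator $L+q\colon H^k(S)\to H^{k-2}(S)$ has norm $O(r^{-1-\epsilon})$ for every integer $k$. By \eqref{eq:we}, both $v(t)$ and $\partial_r^2v(t)$ are bounded by $C(B_0+B_2)$ in $L^2((R,\infty);H^{-2})$. Sobolev's inequality in $r$ gives
\begin{equation}\label{eq:start}
\|v(t,r)\|_{H^{-2}}\le C(B_0+B_2)\quad\text{for }r>R .
\end{equation}
Now integrate \eqref{eq:we} along the lines $x\mapsto(t\pm x,r+x)$, and identify the limit at $x=\infty$ by \eqref{eq:rad}. This yields
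\begin{equation}\label{eq:char}
(\partial_r\mp\partial_t)v(t,r)=2(\partial_sF_\pm)(r\mp t)-\int_0^\infty\bigl((L+q)v\bigr)(t\pm x,r+x)\,\d x,
\end{equation}
where the integral converges in $H^{-4}(S)$ by \eqref{eq:start}.

If $(t,r)\in D(0)$, both half-lines stay in $D(0)$, and $r\mp t>R$. So the first term on the right is bounded in $L^2(S)$ by $C(b_1+b_2)$. With \eqref{eq:start} this proves the case $l=0$. For $l\ge1$ apply \eqref{eq:char} to the wave $\partial_t^lv$, and insert the bound for $l-1$ into the integral.
\end{proof}

Let $\Lambda=(1-\Delta_S)^{1/2}$. The next lemma shows that the loss of angular derivatives is harmless.

\begin{lemma}\label{lem:comm}
For $m\in\N$ the operator $Q_m=\Lambda^{-m}(L+q)\Lambda^m-L$ satisfies
\[
\|Q_mz\|\le C_mr^{-1-\epsilon}\bigl(\langle z,Lz\rangle^{1/2}+\|z\|\bigr),\quad z\in C^\infty(S).
\]
\end{lemma}

\begin{proof}
The contribution of $q$ is clear. The operators $\tilde L=r^{2+2\epsilon}L$ form a bounded family of differential operators with principal symbols $\ell\ge0$. They are symmetric and have real coefficients, so their subprincipal symbols vanish. Here we use $\d\theta$ to identify functions with half-densities. By the symbol calculus
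\[
\Lambda^{-m}\tilde L\Lambda^m-\tilde L=\i P_1+P_0
\]
with bounded families $P_j$ of pseudodifferential operators of order $j$. We may take $P_1$ symmetric, with vanishing subprincipal symbol.

On the unit cosphere bundle of the auxiliary metric, the principal symbol $p_1$ of $P_1$ is $\pm m$ times the derivative of $\ell$ along the auxiliary geodesic flow. A function $f\ge0$ on $\R$ obeys $|f'|^2\le2f\sup|f''|$. Hence $p_1^2\le C\ell$, uniformly in $r$. So $C\tilde L-P_1^2$ has nonnegative principal symbol and vanishing subprincipal symbol. The Fefferman--Phong inequality \cite[Corollary 18.6.11]{Ho} gives $P_1^2\le C\tilde L+C'$, uniformly in $r$. Multiplying by $r^{-4-4\epsilon}$ we obtain the assertion.
\end{proof}

On $D(0)$ we introduce coordinates $(y,\eta)\in\R^2$ by
\[
r-R=\sigma\cosh\eta,\quad t=\sigma\sinh\eta,\quad\sigma=\e^y .
\]
Then $\partial_y=(r-R)\partial_r+t\partial_t$, $\partial_\eta=t\partial_r+(r-R)\partial_t$ and $\d y\,\d\eta=\sigma^{-2}\d t\,\d r$. Moreover
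\[
\vP:=\sigma^2(\partial_r^2-\partial_t^2-L)=\partial_y^2-\partial_\eta^2-\vL,\qquad\vL=\sigma^2L .
\]
By Condition \ref{c:conv} we have $\partial_rL\le-2\alpha r^{-1}L$ as forms. Let $\nu=\min\{1,\alpha-1\}/6$. If $y_0\ge0$ is large enough, then
\begin{equation}\label{eq:mono}
\partial_y\vL\le\Bigl(2-2\alpha\frac{r-R}{r}\Bigr)\vL\le-6\nu\vL\quad\text{for }y\ge y_0 .
\end{equation}
For $\beta\ge1$ and $y\ge y_0$ define
\[
\tau(y)=1+\beta\e^{-\nu(y-y_0)},\qquad\Phi(y)=\int_{y_0}^y(\tau+2\nu)\,\d y' .
\]
The weight $\e^\Phi$ is very steep near $y_0$, while its rate of growth at infinity does not depend on $\beta$. The strict inequality $\alpha>1$ is what permits such a weight.

\begin{lemma}\label{lem:carl}
There is $C=C(\nu)$ such that for all $w\in C_{\rm c}^\infty((y_0,\infty)\times\R\times S)$
\[
\|\e^\Phi\partial_yw\|+\|\e^\Phi\partial_\eta w\|+\|\e^\Phi\vL^{1/2}w\|\le C\|\e^\Phi\vP w\|,
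\]
the norms being those of $L^2(\d y\,\d\eta\,\d\theta)$.
\end{lemma}

\begin{proof}
In this proof a prime denotes $\partial_y$, and norms refer to $L^2(\d\eta\,\d\theta)$ at fixed $y$. Put $\phi=\int_{y_0}^y\tau\,\d y'$, $z=\e^\phi w$, $f=\e^\phi\vP w$ and $W=\tau^2-\tau'$. Then
\[
z''-2\tau z'+Wz-\partial_\eta^2z-\vL z=f .
\]
Since $\tau'=-\nu(\tau-1)$, we have $W\ge\tau^2$ and $W'\ge-2\nu W$. The function
\[
\Gamma=\|z'\|^2+W\|z\|^2+\|\partial_\eta z\|^2-\langle z,\vL z\rangle
\]
satisfies
\[
\Gamma'=2\operatorname{Re}\langle z',f\rangle+4\tau\|z'\|^2+W'\|z\|^2-\langle z,\vL'z\rangle .
\]
Using $\tau\ge1$ and \eqref{eq:mono} we obtain
\[
\Gamma'+4\nu\Gamma\ge3\|z'\|^2+2\nu\tau^2\|z\|^2+4\nu\|\partial_\eta z\|^2+2\nu\langle z,\vL z\rangle-\|f\|^2 .
\]
Multiply by $\e^{4\nu(y-y_0)}$ and integrate in $y$. The left side integrates to zero. Since $\e^\phi w'=z'-\tau z$, the lemma follows.
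\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $n$ with $n\epsilon\ge5$, and let $m=2n+4$. For $j\ge0$ put
\[
w_j=\Lambda^{-m}\partial_t^{n+j}v,\qquad\bar B_j=B_j+B_{j+2},\qquad\bar b_j=b_j+\dots+b_{j+n+2}.
\]
Then $\vP w_j=\sigma^2Q_mw_j$. Lemma \ref{lem:decay}, applied to $\partial_t^jv$ with $l=n-1$ and $l=n$, gives on $D(0)$
\begin{equation}\label{eq:pt}
\|w_j\|_{L^2(S)}+\|\partial_yw_j\|_{L^2(S)}+\|\partial_\eta w_j\|_{L^2(S)}\le Cr\bigl(r^{-5}\bar B_j+\bar b_j\bigr).
\end{equation}
For the first term the factor $r$ may be omitted. In Steps 1 and 2 the constants are independent of $v$, $j$, $\beta$ and large $y_0$, and unmarked norms are those of $L^2(\d y\,\d\eta\,\d\theta)$.

\smallskip
\noindent\textit{Step 1.} We cut off at an exponentially large radius. Let $\rho=\e^{\beta/\nu}$. For $y\ge y_0$ we have $1\le\sigma\le r$ and
\begin{equation}\label{eq:wt}
\e^{\Phi(y)}\le\rho\,\e^{2(y-y_0)}\le\rho r^2,\qquad\Phi(y_0+2)-\Phi(y_0+1)\ge\beta/2 .
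\end{equation}
Let $\zeta=\zeta_1(y-y_0)\zeta_2(r/\rho)$ with fixed smooth functions $0\le\zeta_i\le1$. We require that $\zeta_1=0$ on $(-\infty,\frac12]$ and $\zeta_1=1$ on $[1,\infty)$, and that $\zeta_2=1$ on $(-\infty,1]$ and $\zeta_2=0$ on $[2,\infty)$. Then $\zeta$ has compact support in $(y,\eta)$, and its $(y,\eta)$-derivatives of order at most two are uniformly bounded.

Let $\mathcal E_j$ be the $L^2(\supp\d\zeta,\d y\,\d\eta)$ norm of $\e^\Phi$ times the left side of \eqref{eq:pt}. On $\supp\d\zeta$ we have $|t|\le r\le2\rho$ and $\d y\,\d\eta\le\d t\,\d r$, and either $y\le y_0+1$ or $r\ge\rho$. By \eqref{eq:pt} and \eqref{eq:wt}, these two parts contribute at most
\[
C\e^{\Phi(y_0+1)}(\bar B_j+\rho^2\bar b_j)\quad\text{and}\quad C\rho^5(\rho^{-5}\bar B_j+\bar b_j),
\]
respectively. Hence
\begin{equation}\label{eq:err}
\mathcal E_j\le C\bigl(\e^{\Phi(y_0+1)}\bar B_j+\rho^5\bar b_j\bigr).
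\end{equation}
Define $X_j=\|\e^\Phi\sigma^2r^{-1}\zeta w_j\|$. Since $\sigma^2r^{-1}\le r$, the same bounds give
\begin{equation}\label{eq:X0}
X_0\le C\rho^5(\bar B_0+\bar b_0).
\end{equation}

\smallskip
\noindent\textit{Step 2.} We derive a recursion for $X_j$. We have
\[
\vP(\zeta w_j)=\sigma^2Q_m\zeta w_j+[\partial_y^2-\partial_\eta^2,\zeta]w_j .
\]
On $\supp\zeta$ we have $r\ge\sigma\ge\e^{y_0}$. So Lemma \ref{lem:comm} gives
\[
\|\e^\Phi\vP(\zeta w_j)\|\le C\e^{-\epsilon y_0}\bigl(\|\e^\Phi\vL^{1/2}\zeta w_j\|+X_j\bigr)+C\mathcal E_j .
\]
Insert this into Lemma \ref{lem:carl}. For large $y_0$ the term containing $\vL^{1/2}$ is absorbed, and we get
\[
\|\e^\Phi\partial_y(\zeta w_j)\|+\|\e^\Phi\partial_\eta(\zeta w_j)\|\le C\e^{-\epsilon y_0}X_j+C\mathcal E_j .
\]
Next, $\sigma^2\partial_t=(r-R)\partial_\eta-t\partial_y$ and $w_{j+1}=\partial_tw_j$. Thus $\sigma^2r^{-1}|w_{j+1}|\le|\partial_yw_j|+|\partial_\eta w_j|$, and therefore $X_{j+1}\le C\e^{-\epsilon y_0}X_j+C\mathcal E_j$. Given $\vartheta$, we fix $y_0$ so large that
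\begin{equation}\label{eq:rec}
X_{j+1}\le\vartheta X_j+C\mathcal E_j\quad\text{for all }j\ge0 .
\end{equation}

\smallskip
\noindent\textit{Step 3.} By \eqref{eq:err}--\eqref{eq:rec},
\[
X_{N-n}\le C\vartheta^{N-n}\rho^5(\bar B_0+\bar b_0)+C\sum_{j=0}^{N-n-1}\vartheta^{N-n-1-j}\bigl(\e^{\Phi(y_0+1)}\bar B_j+\rho^5\bar b_j\bigr).
\]
Let $\sigma_0=\e^{y_0+2}$ and let $K\subset D(\sigma_0)$ be compact. For large $\beta$ we have $\zeta=1$ on $K$. Hence
\[
\|\partial_t^Nv\|_{L^2(K;H^{-m}(S))}\le C_K\e^{-\Phi(y_0+2)}X_{N-n}.
\]
Now \eqref{eq:key} follows from \eqref{eq:wt}, from $\Phi\ge0$ and from $\rho^5=\e^{5\beta/\nu}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniq}}
By the assumption on the Fourier support there is a Schwartz function $\kappa$ on $\R$ such that $\partial_t(\kappa*v)=v$, the convolution being in $t$. Let $v_0=v$ and $v_N=\kappa*v_{N-1}$. Each $v_N$ is a wave with vanishing radiation fields, by elliptic regularity and dominated convergence. For $j\le N$ we have $\partial_t^jv_N=v_{N-j}$. So
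\[
B_j(v_N)\le c^{N-j}B_0(v),\qquad c=1+\|\kappa\|_{L^1}.
\]
Apply Proposition \ref{prop:key} to $v_N$ with $\vartheta=1/(2c)$. This gives
\[
\|v\|_{L^2(K;H^{-m}(S))}\le C\e^{-\beta/2}+C\e^{C\beta}2^{-N}.
\]
Let first $N\to\infty$ and then $\beta\to\infty$. It follows that $v=0$ on $D(\sigma_0)\times S$.

The function $t\mapsto v(t)\in L^2(E,\d r\,\d\theta)$ extends to an entire function. Hence $v(t)=0$ for $r>R+\sigma_0$ and all complex $t$. On the imaginary $t$-axis equation \eqref{eq:we} is elliptic, and unique continuation gives $v=0$. \qed

\subsection{Proof of Proposition \ref{prop:loc}}
We use the quantitative version of Tataru's theorem in the following form.

\begin{lemma}[Laurent--L\'eautaud]\label{lem:LL}
Let $r_0<r_*<R_1$, $\theta_*\in S$ and $T>R_1-r_*$. Let $\vO\Subset\R\times E$ be an open neighbourhood of $[-T,T]\times\{R_1\}\times S$. There are a neighbourhood $\mathcal U$ of $(0,r_*,\theta_*)$, an open set $\vO'\Subset\R\times E$ and $C>0$ such that
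\[
\|u\|_{L^2(\mathcal U)}\le C\e^{C\mu}\|u\|_{H^1(\vO)}+C\mu^{-1}\|u\|_{H^1(\vO')}
\]
for all $\mu\ge C$ and all smooth solutions of $(\partial_t^2+H)u=0$ on $\R\times E$.
\end{lemma}

\begin{proof}
We apply the semiglobal theorem of \cite[Section 1.2]{LL}, with the remark on wave type operators preceding it. For a wave operator with smooth time-independent coefficients it says the following. Let a compact set be swept out by the graphs $x_n=\varepsilon\Psi(x')$, $x'\in\overline{\mathcal D}$, $0\le\varepsilon\le1$. Here $\mathcal D$ is a smooth bounded domain, and the smooth function $\Psi$ is positive in $\mathcal D$, zero on $\partial\mathcal D$ and negative outside. Suppose the graphs are non-characteristic for $0\le\varepsilon<\varepsilon_0$, where $\varepsilon_0>1$. Then the stated estimate holds, where $\vO'$ is a given neighbourhood of the compact set, $\vO$ is a given neighbourhood of $\overline{\mathcal D}\times\{0\}$, and $\mathcal U$ is some neighbourhood of the compact set.

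Choose coordinates $\theta$ on $S$, centred at $\theta_*$, whose range contains the closed unit ball. Put
\[
x'=(t,\theta),\quad x_n=R_1-r,\quad\Psi=(R_1-r_*)\,\Psi_0\Bigl(\sqrt{t^2/T^2+|\theta|^2}\Bigr).
\]
We take $\Psi_0$ smooth and even, positive on $[0,1)$ and negative on $(1,\infty)$, with $\Psi_0(0)=1$ and $\sup|\Psi_0'|<T/(R_1-r_*)$. Then $\sup|\partial_t\Psi|<1$. The conormal $\varepsilon\,\d\Psi+\d r$ has spatial length at least $1$, so the graphs are non-characteristic for $\varepsilon$ up to slightly beyond $1$. The graph with $\varepsilon=1$ contains $(0,r_*,\theta_*)$.
\end{proof}

Let $f_\lambda$ and $K$ be as in Proposition \ref{prop:loc}, and fix $R$ with $R_0<R<\min_Kr$. All constants below are independent of the large parameter $\lambda$.

\smallskip
\noindent\textit{Step 1.} We write $f_\lambda$, up to a small error, as a high power of $H_1$ applied to a very small function with almost the same support. Let
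\[
t_\lambda=\frac{\pi}{2\lambda},\qquad N=\Bigl\lfloor\frac{(R-R_0)\lambda}{\pi}\Bigr\rfloor,\qquad
f^0=\Bigl(\frac{\sin(t_\lambda\sqrt{H_1})}{\sqrt{H_1}}\Bigr)^{2N}f_\lambda .
\]
Since $2Nt_\lambda\le R-R_0$, finite speed of propagation shows that $f^0$ is supported in $\{r\le R\}$. Since $H_1$ is bounded below, we have for large $\lambda$
\begin{equation}\label{eq:f0}
\|f^0\|\le C(2/\lambda)^{2N},\qquad\|\omega_1^j\Pi_1f^0\|\le C(2/\lambda)^{2N-j}\quad\text{for }0\le j\le2N .
\end{equation}
For $k>0$,
\[
0\le1-\sin^{2N}(t_\lambda k)\le\min\{1,Nt_\lambda^2(k-\lambda)^2\}\le C\lambda^{-3/2}|k^2-\lambda^2| .
\]
By \eqref{eq:freq} this gives $UH_1^Nf^0=Uf_\lambda+O(\lambda^{-1/2})$. It therefore suffices to prove the assertion with $\cos(t\omega_2)Uf_\lambda$ replaced by
\[
u_\lambda(t)=\cos(t\omega_2)UH_1^Nf^0 .
\]
We have $\|u_\lambda(t)\|\le C$ and $\|\partial_t^2u_\lambda(t)\|=\|H_2u_\lambda(t)\|\le C\lambda^2$. By elliptic regularity and interpolation, for every open $\vO'\Subset\R\times M_2$,
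\begin{equation}\label{eq:apriori}
\|u_\lambda\|_{H^l(\vO')}\le C\lambda^l,\quad l=0,1,2 .
\end{equation}

Consider the wave $v=J_2^{1/2}\cos(t\omega_2)Uf^0$ on the end of $M_2$. It satisfies
\begin{equation}\label{eq:Bj}
\partial_t^{2N}v=(-1)^NJ_2^{1/2}u_\lambda,\qquad B_j(v)\le C(2/\lambda)^{2N-j}\quad\text{for }0\le j\le2N .
\end{equation}

\smallskip
\noindent\textit{Step 2.} We show that
\begin{equation}\label{eq:bj}
b_j(v)\le C^{j+1}\|f^0\|\quad\text{for all }j\ge0 .
\end{equation}
By Lemma \ref{lem:rad} and \eqref{eq:U2}, $v$ has the same radiation fields as the wave $\tilde v=J_1^{1/2}\cos(t\omega_1)\Pi_1f^0$ on the end of $M_1$. By \eqref{eq:lsc} and evenness in $t$, it suffices to bound
\[
x_j=\sup_{t\ge0}\|\partial_t^j\tilde v(t)\|_{L^2(\{r>R+t\})}.
\]
Introduce the exterior energies
\[
e_j(t)^2=\int_{R+t}^\infty\Bigl(\|\partial_t^{j+1}\tilde v\|_{L^2(S)}^2+\|\partial_r\partial_t^j\tilde v\|_{L^2(S)}^2+\|L_1^{1/2}\partial_t^j\tilde v\|_{L^2(S)}^2\Bigr)\,\d r .
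\]
The energy inequality for \eqref{eq:we} in the domain of dependence $\{r>R+t,\ t\ge0\}$, with the potential term as a source, gives
\[
x_{j+1}\le\sup_{t\ge0}e_j(t)\le e_j(0)+Cx_j\int_0^\infty(R+t)^{-1-\epsilon}\,\d t\le e_j(0)+Cx_j .
\]

Since $f^0$ vanishes on $\{r>R\}$, we have there $H_1^l\Pi_1f^0=-H_1^l(1-\Pi_1)f^0$ for all $l\ge0$. The operator $H_1$ is bounded on the range of $1-\Pi_1$, so $\|H_1^l(1-\Pi_1)f^0\|\le C^l\|f^0\|$. Moreover, \eqref{eq:H} and an integration by parts with a cutoff in $r$ give Caccioppoli's inequality
\[
\int_R^\infty\Bigl(\|\partial_r(J_1^{1/2}u)\|_{L^2(S)}^2+\|L_1^{1/2}(J_1^{1/2}u)\|_{L^2(S)}^2\Bigr)\,\d r\le C\bigl(\|H_1u\|^2+\|u\|^2\bigr)
\]
for $u$ in the domain of $H_1$. Together these facts yield $e_j(0)\le C^{j+1}\|f^0\|$. Since $x_0\le\|f^0\|$, \eqref{eq:bj} follows by induction.

\smallskip
\noindent\textit{Step 3.} Apply Proposition \ref{prop:key} to $v$, with $2N$ in place of $N$, with $\vartheta=1/2$ and with $\beta=\lambda(\ln\lambda)^{1/2}$. By \eqref{eq:Bj} the first sum in \eqref{eq:key} is bounded. By \eqref{eq:f0}, \eqref{eq:Bj} and \eqref{eq:bj}, the bracket in the second line of \eqref{eq:key} is at most
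\[
C^N\lambda^{2-2N}\le\e^{-c\lambda\ln\lambda}.
\]
Hence, for every compact $K'\subset D(\sigma_0)$,
\[
\|J_2^{1/2}u_\lambda\|_{L^2(K';H^{-m}(S))}\le C\e^{-\beta/2}.
\]
Multiply by a cutoff in $(t,r)$ and interpolate with the $H^2$ bound in \eqref{eq:apriori}. For every open $\vO\Subset D(\sigma_0)\times S$ we obtain, with some $c>0$,
\begin{equation}\label{eq:super}
\|u_\lambda\|_{H^1(\vO)}\le C\exp\bigl(-c\lambda(\ln\lambda)^{1/2}\bigr).
\end{equation}

\smallskip
\noindent\textit{Step 4.} Let $(r_*,\theta_*)\in K$. Since $r_*>R$, we can choose $R_1>r_*$ so large that there is a $T$ with
\[
R_1-r_*<T<\sqrt{(R_1-R)^2-\sigma_0^2}.
\]
Then $[-T,T]\times\{R_1\}\times S$ has an open neighbourhood $\vO\Subset D(\sigma_0)\times S$. Apply Lemma \ref{lem:LL} to $u_\lambda$ with $\mu=\lambda(\ln\lambda)^{1/4}$. By \eqref{eq:super} and \eqref{eq:apriori},
\[
\|u_\lambda\|_{L^2(\mathcal U)}\le C\exp\bigl(C\lambda(\ln\lambda)^{1/4}-c\lambda(\ln\lambda)^{1/2}\bigr)+C(\ln\lambda)^{-1/4}\to0 .
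\]
Finitely many such sets $\mathcal U$ cover $\{0\}\times K$, and hence also $[-t_0,t_0]\times K$ for some $t_0>0$. This proves Proposition \ref{prop:loc}. \qed

\end{document}
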